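\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{condition}[theorem]{Condition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}

\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bC}{\mathbf{C}}
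\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\PF}{\mathcal{P}_{F_4}}
\newcommand{\PG}{\mathcal{P}_{A_1\times G_2}}

\setlist[enumerate]{label=(\arabic*),font=\normalfont}

\title[Isotropy representations and stability]{Isotropy representations and stability of tangent bundles of Pasquier's varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14J60, 14M27}
\keywords{Fano manifold, tangent bundle, stability, horospherical variety}

\begin{document}

\begin{abstract}
Kanemitsu decided which of Pasquier's two-orbit Fano manifolds have a stable tangent bundle, and thereby found Fano manifolds of Picard number one whose tangent bundles are not semistable.
We give a short proof of his theorem, for all of Pasquier's varieties, by reducing it to linear algebra in one tangent space.
The proof needs neither the theory of foliations nor the geometry of blow-ups.
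\end{abstract}

\maketitle

\subsection{}
Let $X$ be a Fano manifold of Picard number one.
If $X$ carries a K\"ahler--Einstein metric, then its tangent bundle $\Theta_X$ is stable in the sense of Mumford--Takemoto.
It was long conjectured that $\Theta_X$ is stable, or at least semistable, even when no such metric exists.
Kanemitsu \cite{Kan21} refuted this by settling the question for a class of varieties classified by Pasquier.

\subsection{}
The class is defined as follows.

\begin{condition}\label{cond:Pas}
$X$ is a Fano manifold of Picard number one on which $\Aut^0(X)$ has exactly two orbits, an open orbit $X^0$ and a closed orbit $Z$.
The same group has exactly two orbits on the blow-up of $X$ along $Z$.
\end{condition}

\begin{theorem}[{\cite[Theorems~0.2, 1.7 and 1.11]{Pas09}}]\label{thm:Pas}
The varieties satisfying Condition~\ref{cond:Pas} are the following.
\begin{enumerate}
\item The \emph{horospherical} varieties attached to the triples $(D,\omega_Y,\omega_Z)$ below, each made of a Dynkin diagram and two fundamental weights:
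 \begin{enumerate}[label=(\roman*)]
 \item $(B_n,\omega_{n-1},\omega_n)$ with $n\geq3$;
 \item $(B_3,\omega_1,\omega_3)$;
 \item $(C_n,\omega_k,\omega_{k-1})$ with $2\leq k\leq n$;
 \item $(F_4,\omega_2,\omega_3)$;
 \item $(G_2,\omega_2,\omega_1)$.
 \end{enumerate}
\item Two \emph{exceptional} varieties $\PF$ and $\PG$, for which $\Aut^0(X)$ is semisimple of type $D=F_4$ and $D=A_1\times G_2$ respectively.
\end{enumerate}
\end{theorem}

Our aim is a simpler proof of Kanemitsu's result.

\begin{theorem}[{\cite[Theorem~0.4]{Kan21}}]\label{thm:stab}
Let $X$ be one of the varieties in Theorem~\ref{thm:Pas}.
\begin{enumerate}
\item\label{thm:stab1} If $X$ is attached to $(B_n,\omega_{n-1},\omega_n)$ with $n\geq4$, or to $(F_4,\omega_2,\omega_3)$, then $\Theta_X$ is not semistable.
\item\label{thm:stab2} For every other $X$, the bundle $\Theta_X$ is stable.
\end{enumerate}
\end{theorem}

The only complete proof we know of is the original one.
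It first shows that a failure of stability produces an invariant foliation with algebraic leaves.
This step uses the semistability of exterior powers, the Mehta--Ramanathan theorem, and the algebraicity theorem of Bogomolov--McQuillan and Bost.
The foliation is then identified through the Chow variety and an equivariant resolution of indeterminacy.
Finally its first Chern class is computed on the blow-up of $X$, which has to be described separately for each exceptional variety.

We work instead at one point $x\in X^0$.
A grading element acts on $T_xX$, and the slope of an invariant subsheaf is proportional to the average eigenvalue on its fiber at $x$.
The open orbit fibers over a rational homogeneous space.
Write $a$ for the average eigenvalue along the fiber and $b$ for that along the base.
If $a>b$, the vertical directions destabilize $\Theta_X$.
If $a<b$, we obtain stability by showing that every nonzero invariant subspace of $T_xX$ contains all vertical directions.
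Both numbers can be read from the root tables, and we never need the values of $\dim X$ or $c_1(X)$.

Several ideas come from earlier work.
The destabilizing subsheaf is Kanemitsu's canonical foliation, and the first part of the proof of Lemma~\ref{lem:inv} is the standard socle argument, as in \cite[Proposition~1.10]{Kan21}.
Computing slopes from weights goes back to Ramanan and Umemura \cite{Ram66,Ume78}.
The use of the single $\cO(2)$-summand along a rational curve to control endomorphisms of $\Theta_X$ appears in a theorem of Hwang (see \cite[Proposition~2.1]{Hon21}).
Hong \cite{Hon21} combined that theorem with the vector bundle structure of $X^0$ and its translations, which we also use, to prove that $\Theta_X$ is simple in the horospherical cases.
Gradings of the Lie algebra of $\Aut^0(X)$ in those cases are studied by Kim \cite{Kim17}.

\subsection{}
Section~\ref{sect:prelim} contains two general lemmas on invariant subsheaves.
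Section~\ref{sect:Pas} recalls Pasquier's description of the open orbits and lists $a$ and $b$.
Theorem~\ref{thm:stab} is proved in Section~\ref{sect:proof}, and Section~\ref{sect:rem} has two remarks.
No result of \cite{Kan21} is assumed.

\begin{convention}
We work over $\bC$.
On a Fano manifold $X$ of Picard number one, the ample generator identifies $\Pic(X)$ with $\bZ$.
The slope of a nonzero torsion free sheaf is $\mu(\sF)=c_1(\sF)/\rank\sF$.
The bundle $\Theta_X$ is stable (resp.\ semistable) if $\mu(\sF)<\mu(\Theta_X)$ (resp.\ $\leq$) for all saturated subsheaves $0\neq\sF\subsetneq\Theta_X$.

Simple roots are numbered as in \cite{Bou02}, so the two nodes of $G_2$ are interchanged relative to \cite{Kan21}.
Statements in cited articles are numbered as in their arXiv versions.
\end{convention}

\section{Preliminaries}\label{sect:prelim}

In this section $X$ is any Fano manifold of Picard number one, and $A=\Aut^0(X)$.

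\subsection{Reduction to invariant subsheaves}

\begin{lemma}\label{lem:inv}
Suppose that $X$ contains a line in some embedding $X\subset\bP^N$.
If $\Theta_X$ is not stable, then there is an $A$-invariant saturated subsheaf $0\neq\sF\subsetneq\Theta_X$ with $\mu(\sF)\geq\mu(\Theta_X)$.
\end{lemma}

\begin{proof}
Let $\mu_0$ be the largest slope of a nonzero subsheaf of $\Theta_X$ (see \cite[Section~1.6]{HL10}), and let $\sE$ have least rank among the subsheaves of slope $\mu_0$.
We may take $\sE$ saturated, hence reflexive.
As $\Theta_X$ is not stable, $\sE\neq\Theta_X$.
Choose a maximal collection $\sE_1,\dots,\sE_m$ of $A$-translates of $\sE$ whose sum $\sF$ is direct.
Then $\sF$ is reflexive of slope $\mu_0$.
Its saturation cannot have larger slope, so the two agree in codimension one, and therefore everywhere.

Any translate $\sE'$ of $\sE$ meets $\sF$ nontrivially.
Since $\mu(\sE'+\sF)\leq\mu_0$, the sequence
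\[
0\to\sE'\cap\sF\to\sE'\oplus\sF\to\sE'+\sF\to0
\]
gives $\mu(\sE'\cap\sF)\geq\mu_0$.
By the choice of $\sE$, the sheaves $\sE'\cap\sF$ and $\sE'$ have the same rank.
So $\sE'\subset\sF$, because $\sF$ is saturated.
Thus $\sF$ is the sum of all translates of $\sE$, and is $A$-invariant.

It remains to exclude $\Theta_X=\sE_1\oplus\dots\oplus\sE_m$, in which case $m\geq2$.
For any line $\ell\subset X$ we have
\[
\cO(2)\simeq\Theta_\ell\subset\Theta_X|_\ell\subset\Theta_{\bP^N}|_\ell\simeq\cO(2)\oplus\cO(1)^{\oplus(N-1)}.
\]
Hence $\Hom(\Theta_\ell,\Theta_X|_\ell)$ is one-dimensional, and $\ell$ is everywhere tangent to exactly one of the $\sE_i$.
Fix $\ell$.
The closed sets $\{g\in A\mid g\ell\text{ is tangent to }\sE_i\}$ partition the connected group $A$, so one of them is $A$.
Then $\ell$ is tangent to every translate of $\sE$, in particular to both $\sE_1$ and $\sE_2$.
This is a contradiction.
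\end{proof}

\subsection{Degrees as traces}

\begin{lemma}\label{lem:trace}
Let a connected semisimple group $G$ act on $X$, and let $\delta$ lie in the Lie algebra of the stabilizer of a point $x$.
Let $\sF\subset\Theta_X$ be a $G$-invariant subsheaf which is a subbundle near $x$, with fiber $F\subset T_xX$.
Then
\[
c_1(\sF)\,\tr(\delta|_{T_xX})=c_1(\Theta_X)\,\tr(\delta|_F).
\]
\end{lemma}

\begin{proof}
The $G$-linearized line bundle $(\det\sF)^{\otimes c_1(\Theta_X)}\otimes(\det\Theta_X)^{\otimes(-c_1(\sF))}$ has degree zero, so it is trivial as a line bundle.
Its space of sections is one-dimensional, and $G$ acts trivially on it because $G$ has no nontrivial character.
Hence $\delta$ acts by zero on the fiber at $x$, which is the stated equality.
\end{proof}

\section{Pasquier's varieties and their open orbits}\label{sect:Pas}

From now on $X$ is as in Theorem~\ref{thm:Pas}.
Let $G$ be the simply connected semisimple group of type $D$, with Lie algebra $\fg$.

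Pasquier constructs $X$ as an orbit closure in the projective space of a $G$-module \cite[Sections~1.3 and 2.2.1]{Pas09}.
There $Z$ is the orbit of a highest weight line.
Its weight is $\omega_Z$ in the horospherical cases, $\omega_3$ for $\PF$, and the highest weight of $\bC^2\otimes\bC^7$ for $\PG$.
Each of these weights takes the value $1$ on some simple coroot, so the corresponding $\mathrm{SL}_2$-orbit in $Z$ is a line.
Therefore Lemma~\ref{lem:inv} applies to $X$.

\subsection{Gradings}
We mark a simple root $\alpha$.
It is the root corresponding to $\omega_Y$ in the horospherical cases, $\alpha_1$ for $\PF$, and the long root $\alpha_2$ of $G_2$ for $\PG$.
Let $\delta$ be the element of the Cartan subalgebra on which $\alpha$ equals $1$ and the other simple roots vanish.
Its eigenspaces give a grading
\[
\fg=\fg_{-d}\oplus\dots\oplus\fg_d,\qquad\fg_0=\bC\delta\oplus\fs,\qquad\fs=[\fg_0,\fg_0],
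\]
where $d$ is the largest coefficient of $\alpha$ in a root.
We use two standard facts \cite[Theorem~1.9 and Section~2]{Kos10}: the $\fg_0$-modules $\fg_1,\dots,\fg_d$ are irreducible, and $[\fg_{-1},\fg_2]=\fg_1$ if $d\geq2$.

Let $P\subset G$ be the maximal parabolic subgroup with Lie algebra $\fp=\fg_{\leq0}$, and let $y$ be the base point of $Y=G/P$.
(Pasquier uses the opposite parabolic subgroup. It is conjugate to $P$, since $-1$ lies in the Weyl group.)

\subsection{The open orbits}
The following description is part of Pasquier's classification.
For the horospherical cases see \cite[Section~1.4]{Pas09}, in particular Remark~1.16 and the proof of Lemma~1.17 there.
The exceptional varieties are constructed so as to have these open orbits; see \cite[Lemma~2.4, Definitions~2.11 and 2.12, proof of Proposition~2.13]{Pas09}.

\begin{proposition}[Pasquier]\label{prop:open}
There is a $G$-equivariant morphism $\pi\colon X^0\to Y$ of the following form.
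\begin{enumerate}
\item In the horospherical cases, $\pi$ is the homogeneous vector bundle associated with an irreducible $P$-module.
Its space of global sections $W$ is an irreducible $G$-module, whose highest weight $\omega_W$ is $\omega_n$, $\omega_3$, $\omega_1$, $\omega_4$, $\omega_1$ in cases \textup{(i)--(v)} respectively.
Fiberwise translation by any $s\in W$ extends to an element of $A=\Aut^0(X)$.
\item In the exceptional cases, $\pi$ is the projection $G/H\to G/P$ for a subgroup $H\subset P$ with Lie algebra $\fg_{<0}\oplus\bC\delta\oplus\fk$.
Here $(\fs,\fk)$ is the symmetric pair $(\mathfrak{sp}_6,\ \mathfrak{sp}_2\oplus\mathfrak{sp}_4)$ for $\PF$, and $(\mathfrak{sl}_2\oplus\mathfrak{sl}_2,\ \text{diagonal }\mathfrak{sl}_2)$ for $\PG$.
\end{enumerate}
\end{proposition}

Let $x\in\pi^{-1}(y)$ be the zero vector in the horospherical cases, and the base point of $G/H$ in the exceptional cases.
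Let $\fh$ be the Lie algebra of the stabilizer of $x$ in $G$.
Thus $\fg_{<0}\oplus\bC\delta\subset\fh\subset\fp$ always, and $\fh=\fp$ in the horospherical cases.
Put
\[
T=T_xX,\qquad V=\ker d_x\pi,\qquad\text{so that}\qquad T/V=\fg/\fp=\fg_1\oplus\dots\oplus\fg_d.
\]
The $\fh$-module $V$ is irreducible.
Indeed, in the horospherical cases it is the fiber of the vector bundle.
In the exceptional cases it is $\fs/\fk$, which is the $\fk$-module $\bC^2\otimes\bC^4$ or the adjoint module of $\mathfrak{sl}_2$.

\subsection{The numbers $a$ and $b$}\label{sect:ab}
For a nonzero vector space $U$ on which $\delta$ acts, write $\av(U)=\tr(\delta|_U)/\dim U$.
Set
\[
a=\av(V),\qquad b=\av(T/V)=\frac{\sum_{i>0}i\dim\fg_i}{\sum_{i>0}\dim\fg_i}.
\]
Clearly $b=1$ if $d=1$, and $b>1$ otherwise.

In the exceptional cases $a=0$.
In the horospherical cases $\delta$ acts on the irreducible $P$-module $V$ by a scalar.
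Evaluation at $y$ is a $P$-equivariant map $W\to V$.
It is nonzero by homogeneity, hence surjective.
A highest weight vector generates $W$ under $\fp$, so its image is nonzero.
Therefore $a=\omega_W(\delta)$, which is the coefficient of $\alpha$ in $\omega_W$.

The root tables \cite[Plates~II, III, VIII, IX]{Bou02} now give the following values.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cc|cc}
X&\alpha&d&a&b\\ \hline
(B_n,\omega_{n-1},\omega_n)&\alpha_{n-1}&2&(n-1)/2&2(n+1)/(n+4)\\
(B_3,\omega_1,\omega_3)&\alpha_1&1&1/2&1\\
(C_n,\omega_k,\omega_{k-1}),\ k<n&\alpha_k&2&1&>1\\
(C_n,\omega_n,\omega_{n-1})&\alpha_n&1&1/2&1\\
(F_4,\omega_2,\omega_3)&\alpha_2&3&2&3/2\\
(G_2,\omega_2,\omega_1)&\alpha_2&2&1&>1\\ \hline
\PF&\alpha_1&2&0&>1\\
\PG&\alpha_2&2&0&>1
\end{array}
\]
Only two values of $b$ require a count.
In the first row, the roots of degree one are $\varepsilon_i$ and $\varepsilon_i\pm\varepsilon_n$ with $i<n$, and those of degree two are $\varepsilon_i+\varepsilon_j$ with $i<j<n$.
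So $\dim\fg_1=3(n-1)$ and $\dim\fg_2=\binom{n-1}{2}$.
For $(F_4,\omega_2,\omega_3)$, the spaces $\fg_1,\fg_2,\fg_3$ have dimensions $12,6,2$.
For later use, we also note that $(\dim\fg_1,\dim\fg_2)$ is $(14,1)$ for $\PF$ and $(4,1)$ for $\PG$.

In the first row $a-b=(n^2-n-8)/(2n+8)$, which is negative for $n=3$ and positive for $n\geq4$.
Consequently:
\begin{itemize}
\item $a>b$ for the varieties in Theorem~\ref{thm:stab}~\ref{thm:stab1};
\item $a<b$ and $d\leq2$ for the varieties in Theorem~\ref{thm:stab}~\ref{thm:stab2}.
\end{itemize}

\section{Isotropy representations and stability of tangent bundles}\label{sect:proof}

\subsection{Invariant subspaces of the tangent space}

\begin{lemma}\label{lem:key}
Assume $d\leq2$, and let $0\neq F\subsetneq T$ be a subspace preserved by the stabilizer of $x$ in $A$.
Then $V\subset F$ and $F/V\subset\fg_1$.
\end{lemma}

\begin{proof}
The image $\overline F$ of $F$ in $T/V=\fg_1\oplus\fg_2$ is an $\fh$-submodule, and it is graded because $\delta\in\fh$.
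If it meets $\fg_2$ nontrivially, then it contains $\fg_2$, since $\fg_0\subset\fh$ in the horospherical cases and $\dim\fg_2=1$ in the exceptional cases.
It then also contains $[\fg_{-1},\fg_2]=\fg_1$.
Hence
\[
\overline F\subset\fg_1\qquad\text{or}\qquad\overline F=T/V.
\]
As $F\neq T$, it is enough to prove that $V\subset F$.

Suppose not.
Then $F\cap V=0$, because $V$ is irreducible.
So $\overline F\neq0$, and by the alternative above some $u\in F$ maps to a nonzero element $\xi\in\fg_1$.

\emph{Horospherical cases.}
Let $W_y\subset W$ be the space of sections vanishing at $y$, and let $s\in W_y$.
Translation by $s$ fixes $x$ and sends $u$ to $u+d_ys(\xi)$, where $d_ys\colon T_yY\to V$ is the derivative of $s$ at its zero $y$.
Thus $d_ys(\xi)\in F\cap V=0$.
For the action of $\fg$ on $W$ this means that
\[
(\xi\cdot s)(y)=-d_ys(\xi)=0.
\]
So $W_y$ is preserved by $\xi$ as well as by $\fp$.
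Since $\fp$ is a maximal subalgebra, $W_y$ is a $\fg$-submodule of the irreducible module $W$.
As $W/W_y\simeq V\neq0$, we get $W_y=0$ and $W\simeq V$.
This is impossible, because $\delta$ has trace zero on the $\fg$-module $W$, while $a>0$.

\emph{Exceptional cases.}
Here $T=\fg/\fh$, and $V$ is its part of degree zero.
Since $F$ is graded, it contains the class of $\xi$.
The image of $[\fg_{-1},\xi]\subset\fg_0$ in $T$ then lies in $F\cap V=0$, that is,
\[
[\fg_{-1},\xi]\subset\bC\delta\oplus\fk.
\]
Let $\fs=\fk\oplus\fm$ be the symmetric decomposition; for both pairs $[\fm,\fm]=\fk$.
Each simple factor of $\fg$ contains exactly one simple factor of $\fs$.
We can therefore rescale the Killing form of $\fg$ on each factor so that it restricts to the Killing form of $\fs$.
For the resulting form $\fm$ is orthogonal to $\bC\delta\oplus\fk$, and so
\[
([\fm,\xi],\fg_{-1})=(\fm,[\xi,\fg_{-1}])=0.
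\]
The form pairs $\fg_1$ and $\fg_{-1}$ perfectly.
Hence $[\fm,\xi]=0$, and then $[\fs,\xi]=0$.
Thus $\bC\xi$ is a $\fg_0$-submodule of $\fg_1$.
This is impossible, because $\fg_1$ is irreducible of dimension $14$ or $4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}
The number $\av(T)$ is a weighted mean of $a$ and $b$, so it lies strictly between them.
In particular it is positive.
By Lemma~\ref{lem:trace}, if a nonzero $G$-invariant subsheaf $\sF\subset\Theta_X$ is a subbundle near $x$ with fiber $F$, then
\begin{equation}\label{eq:slope}
\frac{\mu(\sF)}{\mu(\Theta_X)}=\frac{\av(F)}{\av(T)}.
\end{equation}

\ref{thm:stab1}
By Section~\ref{sect:ab} we have $a>b$, so $\av(V)>\av(T)$.
Let $\sV\subset\Theta_X$ be the saturated subsheaf which equals $\ker d\pi$ on $X^0$.
It is $G$-invariant, with fiber $V$ at $x$.
By \eqref{eq:slope}, $\mu(\sV)>\mu(\Theta_X)$, so $\Theta_X$ is not semistable.

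\ref{thm:stab2}
Now $a<b$ and $d\leq2$.
Let $0\neq\sF\subsetneq\Theta_X$ be an $A$-invariant saturated subsheaf.
It is a subbundle on the open orbit $X^0$, and Lemma~\ref{lem:key} applies to its fiber $F$ at $x$.
So $T/F$ is the quotient of $T/V$ by a subspace of $\fg_1$.
On $\fg_1$ the eigenvalue of $\delta$ is $1\leq b$, so passing to this quotient does not lower the average:
\[
\av(T/F)\geq b>\av(T).
\]
Hence $\av(F)<\av(T)$, and \eqref{eq:slope} gives $\mu(\sF)<\mu(\Theta_X)$.
By Lemma~\ref{lem:inv}, $\Theta_X$ is stable.
\qed

\section{Two remarks}\label{sect:rem}

\begin{remark}[Comparison of slopes]
Formula \eqref{eq:slope} can be checked against the Chern classes computed in \cite{Kan21}.
For $(F_4,\omega_2,\omega_3)$ one has $\dim V=3$, so $\av(T)=(3\cdot2+30)/23$ and $\mu(\sV)/\mu(\Theta_X)=23/18$.
This agrees with the slopes $1/3$ and $6/23$ found there.
\end{remark}

\begin{remark}[Non-integrable subsheaves]
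The uniqueness statement of \cite[Lemma~3.2]{Kan21} concerns invariant foliations with algebraic leaves, so integrability and algebraicity must be proved before it can be used.
Lemma~\ref{lem:key} has no such hypothesis.
It allows invariant subsheaves other than $\sV$, for instance the one with fiber $V\oplus\fg_1$ when $d=2$.
These need not be excluded, since one inequality bounds all of their slopes.
\end{remark}

\end{document}
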